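\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\bn}{\mathbf n}
\newcommand{\bc}{\mathbf c}
\newcommand{\bm}{\mathbf m}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cH}{\mathcal H}
\newcommand{\Hess}{\operatorname{Hess}}

\title[Convex Hypersurfaces of Prescribed Weingarten Curvature]{Necessary and Sufficient Conditions for Convex Hypersurfaces with Prescribed Weingarten Curvature and Asymptotic Boundary in Hyperbolic Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For all $n$ and all $k<n$, we determine when a smooth boundary at infinity spans a smooth complete strictly locally convex graph with $\sigma_k^{1/k}(\kappa)=\psi$ in $\mathbb H^{n+1}$. The function $\psi$ is assumed to satisfy the hypothesis of the constant rank theorem and to vanish to first order at the boundary. A solution exists if and only if there is a strictly locally convex subsolution with an explicit boundary slope. For $k\le n-2$, apart from one borderline case, this is equivalent to an inscribed ball condition together with a Serrin type inequality on the boundary.
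\end{abstract}

\maketitle

\section{Introduction}

This paper treats the asymptotic Plateau problem for strictly locally convex hypersurfaces in $\mathbb H^{n+1}$, $n\ge2$, in the case where the curvature equation does not itself enforce convexity. We work in the upper half-space with metric $g=x_{n+1}^{-2}\sum dx_i^2$. Let $\Omega\subset\R^n$ be a bounded domain with smooth boundary $\Gamma$, and let $\psi$ be a positive function. We look for a positive $u\in C^\infty(\Omega)\cap C(\overline\Omega)$ such that
\begin{equation}\label{P}
f(\kappa[u])=\psi(x,u)\ \text{ and }\ \kappa_i[u]>0\quad\text{in }\Omega,\qquad u=0\quad\text{on }\Gamma .
\end{equation}
Here $\kappa[u]$ denotes the hyperbolic principal curvatures of the graph with respect to the upward normal. Such a graph is properly embedded, hence complete.

The main example is $f=\sigma_k^{1/k}$ with $k<n$, where $k=2$ corresponds to scalar curvature. More generally, let $K$ be an open convex symmetric cone containing the positive cone $K^+$. Let $f\in C^\infty(K)\cap C(\overline K)$ be symmetric and homogeneous of degree one, with
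\begin{gather}
f>0,\quad f_i>0,\quad f\text{ concave in }K,\qquad f=0\text{ on }\partial K,\label{f1}\\
\lambda\mapsto 1/f(\lambda_1^{-1},\dots,\lambda_n^{-1})\text{ concave in }K^+,\qquad (1,\dots,1,0)\in K.\label{f2}
\end{gather}
This covers all quotients $(\sigma_k/\sigma_l)^{1/(k-l)}$ with $0\le l<k<n$. We set $f=0$ outside $K$ and write $F(A)=f(\lambda(A))$ for symmetric matrices $A$.

For constant $\psi$, Guan, Spruck and Xiao \cite{GSX} found convex solutions when $f$ vanishes on $\partial K^+$, so that convexity is built into the equation. For $\sigma_k$ and mean convex $\Gamma$, the work of Guan and Spruck \cite{GS10} was recently completed by Mei and Yan \cite{MY}; see also Wang \cite{Wang}. Those solutions satisfy $\kappa\in K$ but need not be convex.

For variable $\psi$, Sui \cite{Sui} solved \eqref{P} for $k=n=2$, given a strictly locally convex subsolution. Sui and Sun obtained weak solutions \cite{SS1}, and smooth ones for $k=n$ over uniformly convex domains and for $k<n$ over balls \cite{SS2}. For $k<n$ their solutions are again not known to be convex. To obtain convex solutions when $k<n$, Sui proposed to use the constant rank theorem under the hypothesis
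\begin{equation}\label{psi1}
\Hess_g(1/\psi)\ge (1/\psi)\,g\qquad\text{in }\Omega\times(0,\infty),
\end{equation}
which is \cite[(1.8)]{Sui} in invariant form. That program needs a further condition, called Condition I in \cite{Sui}, to keep solutions convex near the boundary. No such condition was found there, and the case $k<n$ was left open.

We find the missing boundary condition for \eqref{P} and show that it is also necessary. Throughout we assume \eqref{f1}--\eqref{psi1} and
\begin{equation}\label{psi2}
\psi(x,u)=\frac{u}{\varphi(x,u^2)},\qquad 0<\varphi=\varphi(x,v)\in C^\infty(\overline\Omega\times[0,\infty)).
\end{equation}
Condition \eqref{psi1} then says that $\varphi$ is a locally convex function of $(x,|x|^2+u^2)$. Examples are $\psi=\lambda x_{n+1}$ and $\psi=\lambda/\cosh\operatorname{dist}(\cdot,o)$ with $\lambda>0$. Constant $\psi$ does not satisfy \eqref{psi1} and is not treated here.

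Let $d$ be the distance to $\Gamma$ and $\bn$ the interior unit normal. Let $\II$ be the second fundamental form of $\Gamma$ and $\kappa'_1,\dots,\kappa'_{n-1}$ its eigenvalues, which are positive for a ball. There is a unique smooth function $a$ on $\Gamma$ with
\begin{equation}\label{defa}
f(a-\kappa_1',\dots,a-\kappa'_{n-1},0)=1/\varphi(\xi,0),\qquad \xi\in\Gamma .
\end{equation}

\begin{thm}\label{T1}
Problem \eqref{P} has a solution if and only if there is a positive, strictly locally convex $\underline u\in C^2(\Omega)\cap C(\overline\Omega)$, vanishing on $\Gamma$, such that $f(\kappa[\underline u])\ge\psi(x,\underline u)$ and
\begin{equation}\label{slope}
\lim_{x\to\xi}\frac{2d(x)}{\underline u(x)^2}=a(\xi)\qquad\text{for every }\xi\in\Gamma .
\end{equation}
In that case $a>0$, and there is a solution $u\ge\underline u$.
\end{thm}

If $\underline u^2\in C^2(\overline\Omega)$ has nonzero gradient on $\Gamma$, then \eqref{slope} just says that $f(\kappa[\underline u])/\psi\to1$ at $\Gamma$. It cannot be omitted, since strictly locally convex subsolutions always exist (Lemma \ref{Lsub}) and solutions do not (Corollary \ref{C}).

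Our second result removes the subsolution from the statement. Suppose $a>0$ and put
\[
R=1/a,\qquad \bc(\xi)=\xi+R\bn,\qquad B_\xi=B_{R(\xi)}(\bc(\xi)),\qquad S=I-R\,\II .
\]
If $S$ is invertible, the centers $\bc$ form an immersed hypersurface with normal vector $\bm=\bn-S^{-1}\nabla R$. Its second fundamental form is proportional to $N_{ij}=\langle\nabla_{ij}\bc,\bm\rangle$, where $\nabla$ is the connection of $\Gamma$. In an orthonormal frame of $\Gamma$ define
\begin{equation}\label{defH}
\cH=\sum_{i,j<n}F^{ij}N_{ij}+\frac R{\varphi^{2}}\big(\langle D_x\varphi,\bm\rangle+2R\varphi_v\big).
\end{equation}
Here $F^{ij}=\partial F/\partial A_{ij}$ is taken at $S\oplus0$, and $\varphi$ and its derivatives at $(\xi,0)$. For constant $\varphi$, $\cH$ is a weighted mean curvature of the hypersurface of centers.

\begin{thm}\label{T2}
Suppose $a>0$ and $\det S\neq0$ on $\Gamma$. Then \eqref{P} has a solution if
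\begin{itemize}
\item[(i)] $\overline{B_\xi}\subset\Omega\cup\{\xi\}$ for every $\xi\in\Gamma$, and
\item[(ii)] $\cH\ge0$ on $\Gamma$.
\end{itemize}
For $f=\sigma_k^{1/k}$ with $k\le n-2$, conditions {\rm(i)} and {\rm(ii)} are also necessary.
\end{thm}

The borderline case $\det S=0$ is covered by Theorem \ref{T1} only. The next statement shows that the range $k\le n-2$ is sharp.

\begin{cor}\label{C}
Let $f=\sigma_k^{1/k}$ and $\psi=\lambda x_{n+1}$. The following holds for all sufficiently large $\lambda$, depending on $\Gamma$.
\begin{itemize}
\item[(a)] If $k=n-1$, then \eqref{P} has a solution, with no condition on $\Gamma$.
\item[(b)] If $k\le n-2$, then \eqref{P} has a solution when $\Gamma$ has positive mean curvature, and has none when the mean curvature of $\Gamma$ is negative somewhere.
\end{itemize}
\end{cor}

So for scalar curvature every boundary is allowed in $\mathbb H^4$, while in higher dimensions mean convexity is the dividing line. For $k=1$ and $n=2$ the equation in Corollary \ref{C} is the reduced membrane equation of Palmer and P\'ampano \cite{PP}.

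We use neither approximating Dirichlet problems nor a comparison principle. Instead we apply Perron's method to convex supersolutions, with the convex envelope technique of Alvarez, Lasry and Lions \cite{ALL}. Their theorem does not apply directly: it needs a convexity condition on the operator and a state constraint at the boundary. We use the convexity of the operator only along the faces of the envelope, and \eqref{slope} replaces the state constraint. Regularity comes from a Pogorelov type estimate in the manner of \cite{SUW,GSX,SS2}, which we apply at extreme points.

The paper is arranged as follows. Section 2 rewrites the equation, and Section 3 determines the boundary slope of a solution. Section 4 gives the curvature estimates and the regularity at extreme points. Theorem \ref{T1} is proved in Section 5, and Theorem \ref{T2} and Corollary \ref{C} in Section 6.

\section{Vertical graphs}

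As in \cite{Sui} we use $v=u^2$, and we put $w=(|x|^2+v)/2$. The letters $u,v,w$, with matching decorations, are always related in this way. For $(x,w,p)$ with $v=2w-|x|^2>0$, set
\[
r=\sqrt{v+|x-p|^2},\qquad z=\frac{x-p}{r},\qquad\gamma=(I-z\otimes z)^{1/2}.
\]
If $p=Dw$, then $r=u\sqrt{1+|Du|^2}$, and the formula for the shape operator in \cite[Section 2]{Sui} reads
\[
\kappa[u]=\frac ur\,\lambda(\gamma D^2w\,\gamma).
\]
Thus strict local convexity means $D^2w>0$, and the equation in \eqref{P} is
\begin{equation}\label{G}
G[w]=G(x,w,Dw,D^2w):=\frac{\varphi(x,v)}{r}\,F(\gamma D^2w\,\gamma)=1 .
\end{equation}
The function $G$ is continuous, and nondecreasing in the matrix variable. Subsolutions ($G\ge1$) and supersolutions ($G\le1$) are understood in the viscosity sense in $\Omega$.

The functions $1/u$, $x_i/u$ and $w/u$ on $\mathbb H^{n+1}$ are the linear coordinates of the hyperboloid model, so each satisfies $\Hess\eta=\eta g$. Regarding $\varphi$ as a function of $y=(x,w)$, we obtain from the chain rule
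\[
\Hess(1/\psi)-g/\psi=u^{-1}\varphi_{y^\alpha y^\beta}\,dy^\alpha\otimes dy^\beta .
\]
Hence \eqref{psi1} means that $\varphi$ is locally convex in $(x,w)$.

Let $\cC$ be the class of convex functions $w$ on $\R^n$ with $w>|x|^2/2$ in $\Omega$ and $w=|x|^2/2$ outside $\Omega$. A positive locally convex $u$ with zero boundary values, extended by zero, gives $w\in\cC$. Indeed, $w$ is continuous, locally convex in $\Omega$, and touched from below by $|x|^2/2$ at all other points.

To a ball $B_r(p)$ we associate the affine function
\[
\ell(x)=\tfrac12|x|^2+\tfrac12\big(r^2-|x-p|^2\big),
\]
and we write $\ell_\xi$ for the function associated with $B_\xi$. Every support function $\ell$ of $w\in\cC$ at a point of $\Omega$ has this form, and $B_r(p)\subset\Omega$. The contact set $\{w=\ell\}$ lies in $\overline{B_r(p)}$, and those of its points which are not in $\Omega$ lie in $\Gamma\cap\partial B_r(p)$. By continuity, $\varphi(x,2\ell-|x|^2)$ is convex on $\overline{B_r(p)}$.

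\begin{lemma}\label{Lpert}
Let $(x,w,p)$ and $(x,w',p')$ vary in a compact set on which $v>0$. There is $C$ such that for all $A\ge0$ and $s\ge0$,
\[
G(x,w',p',A+sI)\ge\min\{G(x,w,p,A),1\}-C(|w-w'|+|p-p'|)+s/C .
\]
\end{lemma}

\begin{proof}
By concavity and homogeneity, $F(\gamma'(A+sI)\gamma')\ge F(\gamma'A\gamma')+sF(\gamma'^2)$. Moreover $F(\gamma'A\gamma')=F(A^{1/2}\gamma'^2A^{1/2})$ and $\gamma'^2\ge(1-C|w-w'|-C|p-p'|)\gamma^2$. Finally, $\varphi/r$ is positive and Lipschitz.
\end{proof}

Fix $d_*\in C^\infty(\overline\Omega)$, positive in $\Omega$ and equal to $d$ near $\Gamma$.

\begin{lemma}\label{Lsub}
For some $\theta_0>0$, the function $v=\theta_0d_*$ gives a strictly locally convex subsolution. Every supersolution $w\in\cC$ satisfies $v\ge\theta_0d_*$.
\end{lemma}

\begin{proof}
Consider $v=\theta d_*-\delta$ with $0<\theta\le\theta_0$ and $\delta\ge0$, on the set where it is positive. For small $\theta_0$ we have $D^2w\ge I/2$ and $r^2\le C\theta_0$. Hence $G\ge \varphi f(1,\dots,1,0)/(2r)>1$. Now fix $\delta>0$ and increase $\theta$ from $0$ to $\theta_0$. These functions cannot touch a supersolution from below. Letting $\delta\to0$ gives the second claim.
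\end{proof}

\section{Boundary estimates}

Near $\Gamma$ we use normal coordinates $(s,d)\in\Gamma\times[0,d_0]$. Write
\[
v=2d\,\Theta,\qquad E=d\,\partial_d,\qquad P=\Theta+E\Theta,\qquad
J=(\Theta,E\Theta,E^2\Theta,\nabla\Theta,\nabla E\Theta,\nabla^2\Theta).
\]
The eigenvalues of $\gamma D^2w\,\gamma$ are those of $M=\gamma^2D^2w$.

\begin{lemma}\label{Lexp}
Where $\Theta>0$ and $P>0$, both $r$ and $M$ are smooth functions of $d$, $J$, $\II$ and $\nabla\II$, up to $d=0$. At $d=0$, the resulting expression for $G$ is
\begin{equation}\label{G0}
G_0=\varphi(s,0)\,f\Big(\frac1P-\kappa_1',\dots,\frac1P-\kappa_{n-1}',\,\frac{2\Theta\,EP}{P^3}\Big).
\end{equation}
\end{lemma}

\begin{proof}
Let $Y$ be the tangential part of $D\Theta$. Then $Dw-x=P\bn+dY$ and $r^2=P^2+2d\Theta+d^2|Y|^2$. Also
\[
D^2w=A'+d^{-1}EP\;\bn\otimes\bn,
\]
where $A'$ is smooth in the stated variables and has tangential block $I-P\,\II$ at $d=0$. The singular term is compensated by
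\[
d^{-1}\gamma^2\bn=r^{-2}\big((2\Theta+d|Y|^2)\bn-PY\big).
\]
So $M$ is smooth. At $d=0$ we have $r=P$, and $\gamma^2$ is the projection onto $T\Gamma$. Hence $M$ preserves $T\Gamma$, acts on it as $I-P\,\II$, and has $\langle M\bn,\bn\rangle=2\Theta\,EP/P^2$.
\end{proof}

\begin{prop}\label{Pslope}
Every viscosity solution $w\in\cC$ of \eqref{G} satisfies $2d/v\to a(\xi)$ as $x\to\xi\in\Gamma$.
\end{prop}

\begin{proof}
By Lemma \ref{Lsub} and the Lipschitz continuity of $w$, we have $0<c\le\Theta\le C$ near $\Gamma$. Put $L=1+\log(C/c)$. On $Q=\{|s-\xi|\le s_0,\ 0<d\le d_0\}$ consider
\[
\Psi=L\,\frac{|s-\xi|^2}{s_0^2}+L\Big(\frac d{d_0}\Big)^\alpha+\varepsilon\log\frac{d_0}d\ \ge0 .
\]
We have $\Psi\to\infty$ as $d\to0$, and $\Psi\ge L$ on the rest of $\partial Q$. For small $\varepsilon$ there are points where $\Psi<1$. So $\log\Theta-\Psi$ attains its maximum at an interior point $x_1$, and a multiple of $e^\Psi$ touches $\Theta$ from above there.

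Note that $|E\Psi|+|E^2\Psi|\le 2\alpha L+\varepsilon$. Given $\delta>0$, choose $s_0$ and $\alpha$ small, then $d_0$, then $\varepsilon$. Lemma \ref{Lexp}, the subsolution property and \eqref{defa} give $1/\Theta(x_1)\ge a(\xi)-\delta$. Since $1/\Theta\ge e^{-\Psi}/\Theta(x_1)$ in $Q$, letting $\varepsilon\to0$ and then $x\to\xi$ yields $\liminf 1/\Theta\ge a(\xi)-\delta$.

The same argument at the minimum of $\log\Theta+\Psi$, using the supersolution property, yields $\limsup1/\Theta\le a(\xi)+\delta$.
\end{proof}

\begin{lemma}\label{Lsupp}
Let $w\in\cC$ satisfy $2d/v\to a(\xi)$ at every $\xi\in\Gamma$. Then $a>0$ and $w\ge\ell_\xi$. If the affine function of a ball $B_r(\xi+r\bn)$ lies below $w$, then $r\le R(\xi)$. If $w\in C^2(\Omega)$ and $D^2w>0$, then condition {\rm(i)} holds.
\end{lemma}

\begin{proof}
Since $v\le Cd$, we have $a>0$. The derivative of $w$ at $\xi$ in a direction $y$ with $\langle y,\bn\rangle>0$ is $\langle\bc(\xi),y\rangle$. This gives the bound on $r$, and $w\ge\ell_\xi$ on the half-space $\langle x-\xi,\bn\rangle>0$. On the other half-space, $\ell_\xi\le|x|^2/2\le w$. In particular $B_\xi\subset\Omega$. If $\partial B_\xi$ met $\Gamma$ at a second point, then $w=\ell_\xi$ on a chord of $B_\xi$, which is impossible when $D^2w>0$.
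\end{proof}

\section{Curvature estimates and regularity at extreme points}

Conditions \eqref{psi1} and the inverse concavity of $f$ are not used in this section. We approximate $f$ on $K^+$ by
\[
f_\varepsilon=\Big(\frac1f+\varepsilon\sum_i\frac1{\kappa_i}\Big)^{-1}\le f .
\]
This function is concave, homogeneous of degree one and increasing, and it vanishes on $\partial K^+$.

On a graph solving $f(\kappa)=\psi$, take an orthonormal frame in which the second fundamental form $h$ is diagonal at a given point, and let $L=\sum f_i\nabla_{ii}$. Differentiating the equation twice and commuting derivatives gives
\begin{equation}\label{simons}
Lh_{11}=\nabla_{11}\psi-F''(\nabla_1h,\nabla_1h)+\psi(\kappa_1^2+1)-\kappa_1\sum f_i(\kappa_i^2+1).
\end{equation}

\begin{lemma}\label{Lpog}
Let $u$ be a smooth strictly locally convex solution of $f_\varepsilon(\kappa)=\tilde\psi(x,u)$, and suppose $\tau:=1/r\ge2\tau_0>0$. Let $\eta=1/u$, or $\eta=(\ell-w)/u$ with $\ell$ affine. At a local maximum of $\eta^4\kappa_{\max}/(\tau-\tau_0)$ where $\eta>0$, we have $\eta\kappa_{\max}\le C$. The constant depends on $n$, $\ell$, $\tau_0$ and bounds for $|x|$, $u$, $1/u$, $1/\tilde\psi$ and $\|\tilde\psi\|_{C^2}$, but not on $\varepsilon$.
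\end{lemma}

\begin{proof}
Here $f_i$ and $F$ refer to $f_\varepsilon$. Let $\kappa_1=\kappa_{\max}\ge1$ at the maximum point. Since $\Hess\eta=\eta g$, we have $\nabla_{ij}\eta=\eta\delta_{ij}+\eta_\nu h_{ij}$, where $\eta_\nu$ is the derivative along the upward unit normal. For $\eta_0=1/u$ this derivative is $-\tau$. Consequently $\tau_i=\kappa_i(\eta_0)_i$ and
\[
L\tau=\langle\nabla\tilde\psi,\nabla\eta_0\rangle+\eta_0\tilde\psi-\tau\sum f_i\kappa_i^2 .
\]
Put $y_i=h_{11i}/\kappa_1$, $s_i=\tau_i/(\tau-\tau_0)$ and $t_i=\eta_i/\eta$. The function $\log h_{11}+4\log\eta-\log(\tau-\tau_0)$ has a local maximum, so $y_i=s_i-4t_i$. By \eqref{simons},
\begin{equation}\label{pog}
\begin{aligned}
0\ge{}&\tilde\psi\kappa_1-\frac C\eta+3\sum f_i+\frac{\tau_0}{\tau-\tau_0}\sum f_i\kappa_i^2\\
&-\frac{F''(\nabla_1h,\nabla_1h)}{\kappa_1}+\sum f_i(s_i^2-y_i^2-4t_i^2).
\end{aligned}
\end{equation}
Let $\mathcal I=\{i:f_i>4f_1\}$. By concavity, the standard formula for $F''$ and the Codazzi equations,
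\[
-\frac{F''(\nabla_1h,\nabla_1h)}{\kappa_1}\ge\frac2{\kappa_1}\sum_{i\in\mathcal I}\frac{f_i-f_1}{\kappa_1-\kappa_i}h_{11i}^2\ge\frac32\sum_{i\in\mathcal I}f_iy_i^2 .
\]
Since $4t_i^2\le(s_i^2+y_i^2)/2$, the indices in $\mathcal I$ contribute a nonnegative amount to the second line of \eqref{pog}. For $i\notin\mathcal I$,
\[
f_i(s_i^2-y_i^2-4t_i^2)=f_i(8s_it_i-20t_i^2)\ge-Cf_1(\kappa_1/\eta+1/\eta^2).
\]
If $\eta\kappa_1$ is large, these terms are absorbed by $\tau_0f_1\kappa_1^2/(\tau-\tau_0)$. What remains is $\tilde\psi\kappa_1\le C/\eta$.
\end{proof}

To avoid second order boundary estimates, we approximate by periodic graphs. Let $T$ be a flat torus $\R^n/(\Lambda\mathbb Z)^n$. Periodic functions $v$ for which $w$ is convex have a common Lipschitz bound.

\begin{lemma}\label{Lper}
Let $\tilde\psi\in C^\infty(T\times(0,\infty))$ be positive, with $\tilde\psi\ge u$ for large $u$. Let $\underline u\in C(T)$ be positive, with $\underline w$ uniformly convex. Suppose that every $C^2$ function touching $\underline u$ from above satisfies $f_\varepsilon(\kappa)>\tilde\psi$ at the contact point. Then $f_\varepsilon(\kappa[u])=\tilde\psi(x,u)$ has a smooth strictly locally convex solution $u>\underline u$ on $T$.
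\end{lemma}

\begin{proof}
Let $\psi_t=t\tilde\psi+(1-t)\theta u$ for $t\in[0,1]$. By uniform convexity we can fix $\theta>0$ so small that $\underline u$ is a strict subsolution for every $t$, and that $u_0:=f_\varepsilon(1,\dots,1)/\theta>\max\underline u$.

Let $u\ge\underline u$ be a strictly locally convex solution for $\psi_t$. Then $u>\underline u$. At a maximum of $u$ we have $\kappa_i\le1$, so $u$ is bounded above. The gradient is bounded by periodicity, and the curvature by Lemma \ref{Lpog} with $\eta=1/u$. Hence $\kappa$ stays in a compact subset of $K^+$. The Evans--Krylov and Schauder estimates bound $u$ in $C^{4,\alpha}$, uniformly in $t$.

For $t=0$, evaluating the equation at the extrema of $u$ shows that the constant $u_0$ is the only solution. The linearized operator there is a positive multiple of $\Delta$ minus $\theta$, which is invertible. So the degree of \cite{Li}, on a large bounded open set of strictly locally convex functions $u>\underline u$, equals $\pm1$ for all $t$.
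\end{proof}

Call $x_*$ an \emph{extreme point} of $w$ if $(x_*,w(x_*))$ is an extreme point of the epigraph of $w$. In that case, for every $\rho>0$ there is an affine $\ell$ with
\begin{equation}\label{cap}
\ell(x_*)>w(x_*),\qquad \ell<w\ \text{ on }\overline{B_\rho}\setminus B_{\rho/2},
\end{equation}
where the balls are centered at $x_*$. To see this, separate $(x_*,w(x_*))$ from the convex hull of the part of the epigraph over the closed annulus.

\begin{thm}\label{Treg}
A viscosity solution $w\in\cC$ of \eqref{G} is smooth near each of its extreme points in $\Omega$.
\end{thm}

\begin{proof}
Let $x_*$ be such a point. Regard $v$ as a function on a large torus $T$ containing $\overline\Omega$. Change $\psi$ outside a neighborhood of $(x_*,u(x_*))$ so that it is smooth and positive on $T\times(0,\infty)$ and equals $u$ for large $u$. We will fix a small $\rho>0$ and then let $\delta\to0$. In Steps 1 and 3, constants do not depend on $\rho$ or $\delta$.

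\emph{Step 1: a lower barrier.} Let $\chi$ be the product of $(1+|x-x_*|^2/\rho^2)^{1/2}$ with a fixed cutoff function equal to $1$ near $x_*$. Then $\chi\ge0$, $\chi+|D\chi|\le C_1/\rho$ and $D^2\chi\ge-(C_1/\rho)I$ on $T$, while $D^2\chi\ge c\rho^{-2}I$ in $B_{2\rho}$. Put
\[
v_\delta=(1-\delta')v+\delta(\chi+1),\qquad\delta'=C_1\delta/\rho .
\]
Then $v_\delta>0$ and $D^2w_\delta\ge(\delta'/2)I$.

A function touching $w_\delta$ from above in $B_{2\rho}$ has Hessian at least $(1-\delta')A+(c\delta/2\rho^{2})I$, where $A\ge0$ is the Hessian of a function touching $w$ from above. By Lemma \ref{Lpert} it satisfies
\[
G\ge1-C\delta/\rho+\delta/(C\rho^2)\ge1+\delta,
\]
provided $\rho$ is small. By uniform convexity, $u_\delta$ is therefore a strict subsolution of $f_\varepsilon(\kappa)=\psi$ in $B_{2\rho}$ for some $\varepsilon=\varepsilon(\delta)>0$.

\emph{Step 2: penalization.} Choose a smooth $\tilde u$ with $u_\delta<\tilde u<u_\delta+\delta$. Fix a smooth $\omega\ge0$ on $T$ vanishing exactly on $\overline{B_\rho}$, and let
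\[
\psi_\delta(x,t)=\psi(x,t)\exp\big(j\,\omega(x)(t-\tilde u(x))\big).
\]
For $j\ge1/\delta$ large enough, $u_\delta$ is a strict subsolution of $f_\varepsilon(\kappa)=\psi_\delta$ on all of $T$. Lemma \ref{Lper} gives a solution $u^\delta>u_\delta$. Evaluation at its maximum bounds $u^\delta$ independently of $\rho$ and of small $\delta$. Along a subsequence, $v^\delta$ converges uniformly to some $v'\ge v$.

\emph{Step 3: $v'=v$.} Suppose $v'>v$ at a point outside $\overline{B_\rho}$. Then $\psi_\delta(x,u^\delta)\to\infty$ uniformly on a small ball around that point. But $v^\delta$ can be touched from above in this ball by a paraboloid whose opening does not depend on $\delta$. At the contact point $\kappa[u^\delta]$ is bounded, a contradiction. So $v'=v$ outside $B_\rho$.

Next suppose $m=\max(v'-v)>0$. For small $\delta$, the function
\[
v^\delta+\frac m{2\rho^2}|x-x_*|^2-v
\]
attains its maximum over $\overline{B_\rho}$ in the interior, and the maximum lies in $(0,2m)$. This produces a test function touching $v$ from below. Since $f\ge f_\varepsilon$, we have $G[w^\delta]\ge1$ in $B_\rho$. By Lemma \ref{Lpert} the test function satisfies
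\[
G\ge1-Cm/\rho+m/(C\rho^2)>1
\]
if $\rho$ is small. This contradicts the supersolution property of $w$.

\emph{Step 4: regularity.} Take $\ell$ as in \eqref{cap}. In $B_\rho$ we have $\psi_\delta=\psi$ and $w^\delta\to w$ uniformly. Lemma \ref{Lpog} with $\eta=(\ell-w^\delta)/u^\delta$ bounds $\kappa[u^\delta]$ uniformly near $x_*$. Hence $w\in C^{1,1}$ there, and \eqref{G} holds almost everywhere with $\gamma D^2w\,\gamma$ in a compact subset of the open cone where $F>0$.

Replace $F$ by the infimum of its tangent linear functions over that compact set. Then $w$ solves a concave uniformly elliptic equation with Lipschitz dependence on $x$. By \cite[Theorems 6.6 and 8.1]{CC} we get $w\in C^{2,\alpha}$, and Schauder theory gives $w\in C^\infty$ near $x_*$.
\end{proof}

\section{Existence of strictly locally convex solutions}

We first prove the part of the constant rank theorem that we need, by the viscosity argument of \cite{BIS}.

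\begin{lemma}\label{Lrank}
Let $w$ be a smooth convex solution of \eqref{G} in a ball contained in $\Omega$. Then either $D^2w>0$ or $\det D^2w\equiv0$.
\end{lemma}

\begin{proof}
We work on a compact part of the graph, where $L$ is uniformly elliptic. Let a smooth $\zeta$ touch the smallest principal curvature $\kappa_1$ from below, at a point where $\kappa_1$ has multiplicity $m$. By \cite[Lemma 5]{BCD}, at that point
\[
h_{kli}=\zeta_i\delta_{kl}\quad(k,l\le m),\qquad \nabla_{ii}\zeta\le h_{11ii}-2\sum_{l>m}\frac{h_{1li}^2}{\kappa_l-\kappa_1}.
\]
Let $Y_{il}=h_{1il}$ for $i,l>m$, and $Y_{il}=0$ otherwise. By the Codazzi equations, $\nabla_1h=Y+O(|\nabla\zeta|)$. The concavity in \eqref{f2}, applied at $h+\delta I$ with $\delta\to0$, gives
\[
F''(Y,Y)+2\sum_{i,l>m}\frac{f_iY_{il}^2}{\kappa_l}\ge\frac{2(F^{ij}Y_{ij})^2}{F}=\frac{2\psi_1^2}{\psi}+O(|\nabla\zeta|).
\]
Combining this with \eqref{simons}, we find
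\[
L\zeta\le\Big(\Hess\psi(e_1,e_1)-\frac{2\psi_1^2}\psi+\psi\Big)+C(\zeta+|\nabla\zeta|).
\]
The first bracket is nonpositive by \eqref{psi1}. So $\kappa_1\ge0$ is a viscosity supersolution of $L\zeta\le C(\zeta+|\nabla\zeta|)$, and the strong maximum principle applies.
\end{proof}

The next lemma is where the boundary condition enters.

\begin{lemma}\label{Lenv}
Suppose $a>0$, and let $\underline w\in\cC$ satisfy $\underline w\ge\ell_\xi$ for all $\xi\in\Gamma$. Let $W\ge\underline w$ equal $|x|^2/2$ outside $\Omega$. Assume that either $W$ is continuous and a supersolution, or $W\equiv+\infty$ in $\Omega$. Then the convex envelope $\widehat W$ is a supersolution in $\cC$, and $\widehat W\ge\underline w$.
\end{lemma}

\begin{proof}
Clearly $\underline w\le\widehat W\le W$, so $\widehat W\in\cC$. Let $(p,A)$ be a second order subjet of $\widehat W$ at $x_0\in\Omega$. We must show that $G\le1$ on this jet.

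We may assume $A\ge0$, as in \cite{ALL}. Indeed, the inf-convolutions of $\widehat W$ are convex and $C^{1,1}$. By \cite[Lemmas A.3 and A.5]{CIL}, their Hessians provide nonnegative subjets of $\widehat W$ at nearby points, with nearby gradients and with matrices at least $A-o(1)$.

Let $\ell$ be the support function at $x_0$ with gradient $p$, and $B_r(p)$ its ball. Since $W$ is lower semicontinuous and superlinear, we can write
\[
x_0=\sum_{i=1}^m t_ix_i,\qquad t_i>0,\quad\sum t_i=1,\quad W(x_i)=\ell(x_i).
\]
Each $x_i$ lies in $B_r(p)\subset\Omega$ or in $\Gamma\cap\partial B_r(p)$. Put $T_i=\R^n$ in the first case and $T_i=T_{x_i}\Gamma$ in the second. For $0\le i\le m$ let
\[
z_i=(x_i-p)/r,\qquad\gamma_i=(I-z_i\otimes z_i)^{1/2},\qquad\varphi_i=\varphi(x_i,2\ell(x_i)-|x_i|^2).
\]
For $x_i\in\Gamma$, the matrix $\gamma_i$ is the projection onto $T_i$. Let $V$ be the span of the vectors $x_i-x_0$. Near $x_0$ we have $\widehat W=\ell$ on $x_0+V$. Since $A\ge0$, it follows that $AV=0$.

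\emph{Step 1: jets at the vertices.} Let $\Phi\in C^2$ touch $\widehat W$ from below at $x_0$ with jet $(p,A)$. The function
\[
\sum t_i(W-\ell)(y_i)-(\Phi-\ell)\Big(\sum t_iy_i\Big)
\]
has a local minimum at $(x_1,\dots,x_m)$. We let $y_i$ range over $\Omega$ if $x_i\in\Omega$, and over $\Gamma$ if $x_i\in\Gamma$. Fix $\epsilon\in(0,1)$. Since $A\ge0$, the theorem on sums \cite[Theorem 3.2]{CIL} gives forms $X_i$ on $T_i$, belonging to the closed subjets of $W-\ell$ at $x_i$ with zero gradient, such that
\begin{equation}\label{sums}
\sum t_iX_i(y_i,y_i)\ge(1-\epsilon)A\Big(\sum t_iy_i,\sum t_iy_i\Big)\qquad\text{for all }y_i\in T_i .
\end{equation}
In particular $X_i\ge0$. We claim that
\begin{equation}\label{vert}
F(\gamma_iX_i\gamma_i)\le r/\varphi_i .
\end{equation}
For $x_i\in\Omega$ this is the supersolution property of $W$.

Let $x_i\in\Gamma$, so that $p=x_i+r\bn$. On $\Gamma$ we have $W-\ell=(|y-p|^2-r^2)/2$, hence $X_i\le I-r\,\II$. Furthermore
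\[
0\le\widehat W(x_0)-\ell_{x_i}(x_0)=\big(r-R(x_i)\big)\langle x_0-x_i,\bn\rangle .
\]
The last factor is positive because $x_0\in B_r(p)$. So $1/r\le a(x_i)$, and \eqref{vert} follows from \eqref{defa}.

\emph{Step 2: reduction modulo $V$.} Let $U=V^\perp$ and $\theta\in U$. Since $z_i-z_0\in V$, the number $\langle z_i,\theta\rangle$ does not depend on $i$. Hence
\[
|\gamma_i\theta|=|\gamma_0\theta|,\qquad\gamma_i^2\theta\equiv\gamma_0^2\theta\pmod V .
\]
Give $U$ the norm $|\gamma_0\theta|$. With $X_0=A$, define $B_i(\theta,\theta)=X_i(\gamma_i^2\theta,\gamma_i^2\theta)$ on $U$. Regard $B_i$ as an $n\times n$ matrix by adding $\dim V$ zero rows and columns.

The map $\gamma_i$ embeds $U$ isometrically into $\R^n$, so $B_i$ is a compression of $\gamma_iX_i\gamma_i\ge0$. By eigenvalue interlacing and \eqref{vert},
\[
F(B_i)\le r/\varphi_i\qquad(1\le i\le m).
\]
For $i=0$ nothing is lost in the compression, because $\gamma_0A\gamma_0$ vanishes on $(\gamma_0U)^\perp=\gamma_0^{-1}V$. Thus $F(B_0)=F(\gamma_0A\gamma_0)$.

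Taking $y_i=\gamma_i^2\theta_i$ in \eqref{sums} and using $AV=0$, we get
\[
\sum t_iB_i(\theta_i,\theta_i)\ge(1-\epsilon)B_0(\bar\theta,\bar\theta),\qquad\bar\theta=\sum t_i\theta_i .
\]
Add $\delta I$ to each $B_i$ on the left and minimize over the $\theta_i$ with $\bar\theta$ fixed. This gives
\[
\Big(\sum t_i(B_i+\delta I)^{-1}\Big)^{-1}\ge(1-\epsilon)B_0 .
\]
By \eqref{f2}, the function $1/F(B^{-1})$ is concave on positive matrices. Therefore
\[
(1-\epsilon)F(B_0)\le\Big(\sum\frac{t_i}{F(B_i+\delta I)}\Big)^{-1}.
\]
Letting $\delta\to0$ and using the convexity of $\varphi$, we obtain
\[
(1-\epsilon)F(\gamma_0A\gamma_0)\le\frac r{\sum t_i\varphi_i}\le\frac r{\varphi_0}.
\]
Now let $\epsilon\to0$.
\end{proof}

\begin{thm}\label{Tex}
Suppose that $a>0$ and that {\rm(i)} holds. Let $\underline w\in\cC$ be a viscosity subsolution with $\underline w\ge\ell_\xi$ for all $\xi\in\Gamma$. Then \eqref{P} has a solution $u\ge\underline u$.
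\end{thm}

\begin{proof}
Let $\mathcal S$ be the set of supersolutions in $\cC$ lying above $\underline w$. By Lemma \ref{Lenv}, $\mathcal S$ is nonempty and contains the convex envelope of the minimum of any two of its elements. So $w=\inf\mathcal S$ is the uniform limit of a decreasing sequence in $\mathcal S$, and $w\in\mathcal S$.

Suppose that $w$ is not a subsolution. Then some $\Phi\in C^2$ touches $w$ strictly from above at a point $x_0\in\Omega$, with $G[\Phi](x_0)<1$. Since $\underline w$ is a subsolution, $w(x_0)>\underline w(x_0)$. Replace $w$ by $\min\{w,\Phi-\delta\}$ in a small ball about $x_0$. For small $\delta>0$ the result is a continuous supersolution above $\underline w$. By Lemma \ref{Lenv} its convex envelope belongs to $\mathcal S$, yet it is smaller than $w$ at $x_0$. This contradiction shows that $w$ is a viscosity solution.

Let $x_*\in\Omega$ be an extreme point of $w$. By Theorem \ref{Treg}, $w$ is smooth in a ball $B_\rho(x_*)$. With $\ell$ as in \eqref{cap} and $\epsilon$ small, $w-\ell-\epsilon|x-x_*|^2$ has an interior minimum in this ball, and $D^2w>0$ at the minimum point. By Lemma \ref{Lrank}, $D^2w(x_*)>0$.

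It remains to show that every $x_0\in\Omega$ is extreme. Let $\ell$ support $w$ at $x_0$, with ball $B_r(p)$. The set $Z=\{w=\ell\}$ is compact and convex, and its extreme points are extreme points of $w$. If one of them lies in $\Omega$, then $D^2w>0$ there, and so $Z=\{x_0\}$.

Otherwise $Z$ contains two distinct points $\xi,\xi'\in\Gamma$. Proposition \ref{Pslope} and Lemma \ref{Lsupp} give $r\le R(\xi)$. Hence $\xi'\in\overline{B_r(p)}\subset\overline{B_\xi}$, contrary to (i).
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
By Proposition \ref{Pslope}, a solution satisfies \eqref{slope} and can serve as $\underline u$. Conversely, given $\underline u$, Lemma \ref{Lsupp} verifies the hypotheses of Theorem \ref{Tex}.
\end{proof}

\section{The Serrin type condition}

Assume $a>0$ and $S>0$. In an orthonormal frame $e_i$ of $\Gamma$, we have $\bc_i=Se_i+R_i\bn$. Differentiating $\ell_\xi(x)=\langle\bc,x\rangle-(|\bc|^2-R^2)/2$ in $\xi$ gives
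\[
\nabla_i\ell_\xi(x)=\langle\bc_i,x-\xi\rangle .
\]
This vanishes for all $i$ exactly when $x=\xi+t\bm$ for some $t$, and then
\begin{equation}\label{second}
\nabla_{ij}\ell_\xi(x)=-(S-tN)_{ij}.
\end{equation}
When $S-tN>0$, let $(S-tN)^{ij}$ be its inverse and put $A_t=(S-tN)^{ij}\,\bc_i\otimes\bc_j$.

\begin{lemma}\label{Lruled}
Let $x=\xi+t\bm\in B_\xi\subset\Omega$, and suppose $S-tN>0$. If $\cH(\xi)\ge0$, then $G(x,\ell_\xi(x),\bc,A_t)\ge1$. In general,
\[
G(x,\ell_\xi(x),\bc,A_t)=1+t\,\varphi(\xi,0)\,\cH(\xi)/R+O(t^2).
\]
\end{lemma}

\begin{proof}
Here $r=R$ and $z=-\bn+t\bm/R$. Hence $\langle z,\bc_i\rangle=-R_i$ and $\langle\gamma\bc_i,\gamma\bc_j\rangle=(S^2)_{ij}$. So $\gamma A_t\gamma$ has the same eigenvalues as $S(S-tN)^{-1}S\oplus0$. Put
\[
q(t)=1/F\big(S(S-tN)^{-1}S\oplus0\big),\qquad h(t)=\varphi\big(\xi+t\bm,\,2Rt-t^2|\bm|^2\big)/R-q(t).
\]
Then $G=1+h/q$. The inverse of $S(S-tN)^{-1}S$ is affine in $t$, so $q$ is concave by \eqref{f2}. Therefore $h$ is convex. By \eqref{defa}, $q(0)=\varphi/R$ and $h(0)=0$. By \eqref{defH}, $h'(0)=\varphi^2\cH/R^2$. Both claims follow.
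\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
\emph{Sufficiency.} Condition (i) gives $S\ge0$, hence $S>0$. Let $w_*\in\cC$ be the subsolution of Lemma \ref{Lsub}, and put
\[
\underline w=\max\Big\{w_*,\ \max_{\xi\in\Gamma}\ell_\xi\Big\}\in\cC .
\]
By Theorem \ref{Tex} it suffices to show that $\underline w$ is a subsolution. Let $\Phi$ touch $\underline w$ from above at $x\in\Omega$. If $\underline w(x)=w_*(x)$, then $G[\Phi](x)\ge1$.

Otherwise $\underline w(x)=\ell_\xi(x)$ for some $\xi$, and $x\in B_\xi$. The function $(y,\xi')\mapsto\Phi(y)-\ell_{\xi'}(y)$ has a local minimum at $(x,\xi)$. Hence $D\Phi=\bc$ and $x=\xi+t\bm$ with $t>0$. By \eqref{second},
\[
D^2\Phi(y,y)-2\langle\bc_i,y\rangle\theta^i+(S-tN)_{ij}\theta^i\theta^j\ge0\qquad\text{for all }y,\theta .
\]
Since the vectors $\bc_i$ are independent, this forces $S-tN>0$ and $D^2\Phi\ge A_t$. Lemma \ref{Lruled} gives $G[\Phi](x)\ge1$.

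\emph{Necessity.} Let $u$ solve \eqref{P}. By Proposition \ref{Pslope} and Lemma \ref{Lsupp}, (i) holds and $w\ge\ell_\xi$ for all $\xi$. In particular $S>0$. Now let $f=\sigma_k^{1/k}$ with $b:=(n-k)/2\ge1$, and suppose $\cH(\xi_0)<0$.

In a collar of $\Gamma$ define $w_0(\xi+t\bm)=\ell_\xi(\xi+t\bm)$. This function is smooth up to $\Gamma$ and satisfies $w_0\le w$, $Dw_0=\bc$ and $D^2w_0=A_t$. Write $v_0=2d\Theta_0$. Then $\Theta_0$ is smooth and equals $R$ on $\Gamma$. By Proposition \ref{Pslope}, $\Theta-\Theta_0\ge0$ is continuous up to $\Gamma$ and vanishes there. By Lemma \ref{Lruled}, there are $s_0,c_0>0$ such that for all small $d_0$,
\[
G[w_0]\le1-c_0d\qquad\text{in }Q=\{|s-\xi_0|\le s_0,\ 0\le d\le d_0\}.
\]

We linearize $G$, regarded as an operator on $\Theta$. Since $\sigma_k(M)$ is a polynomial in $M$, Lemma \ref{Lexp} shows that $G=G_0+d\,G_1$ with $G_1$ smooth in $(s,d,J)$. At a point whose last coordinate is zero, $\sum_{i<n}f_i=(n-k)f_n$. So \eqref{G0} gives, for $|q|_1$ small,
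\begin{equation}\label{lin}
G[\Theta_0+q]=G[\Theta_0]+\beta\,(E-b)(E+1)q+O\big(|q|_0^2+d\,|q|_1\big).
\end{equation}
Here $\beta=2\varphi f_n/R^2>0$, with $f_n$ evaluated at $S\oplus0$, and
\[
|q|_0=|q|+|Eq|+|E^2q|,\qquad|q|_1=|q|_0+|\nabla q|+|\nabla Eq|+|\nabla^2q| .
\]

Let $\mu(d)=d/(b-1)$ if $b>1$, and $\mu(d)=d\log(1/d)$ if $b=1$. In both cases
\[
(E-b)(E+1)\mu=-2d,\qquad \mu/d^b\to\infty,\qquad\mu^2/d\to0\qquad(d\to0).
\]
Fix $c_1>0$ with $4c_1\max\beta\le c_0$. Put $e=\max_Q(\Theta-\Theta_0)+c_1\mu(d_0)$, which tends to $0$ with $d_0$. Define
\[
y=2e\,(d/d_0)^b,\qquad \bar q=e\,|s-\xi_0|^2/s_0^2+y-y^{3/2}-c_1\mu .
\]
For small $d_0$ we have $\Theta-\Theta_0\le\bar q$ on $\partial Q$. On the other hand, $\bar q<0$ when $s=\xi_0$ and $d$ is small enough. So $\Theta-\Theta_0-\bar q$ attains a maximum $\tau\in(0,e]$ at an interior point of $Q$. At that point $G[\Theta_0+q]\ge1$ for $q=\bar q+\tau$.

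Write $\tau'=\tau+e|s-\xi_0|^2/s_0^2$. Then
\[
(E-b)(E+1)q\le-\tau'-y^{3/2}+2c_1d,\qquad|q|_0^2\le C(\tau'^2+y^2+\mu^2),
\]
and $|q|_1\to0$ as $d_0\to0$. For small $d_0$ the error terms in \eqref{lin} are absorbed, and $G[\Theta_0+q]\le1-c_0d/4$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Corollary \ref{C}]
Here $\varphi=1/\lambda$, and \eqref{defa} reads $f(1-R\kappa_1',\dots,1-R\kappa'_{n-1},0)=\lambda R$. Put $R_0=f(1,\dots,1,0)$. By the implicit function theorem, $R=R_0/\lambda+O(\lambda^{-2})$ in $C^2(\Gamma)$. So for large $\lambda$ we have $a>0$ and $S>0$, and (i) holds. Moreover $\cH\to f_1(1,\dots,1,0)\sum\kappa_i'$ uniformly. Part (b) follows from Theorem \ref{T2}.

For (a), dilate by $\lambda$, which is an isometry of $\mathbb H^{n+1}$. Now $\varphi=1$. The quantities $\II$, $\nabla\II$ and $R-R_0$, and the first two derivatives of $R$, are $O(1/\lambda)$. Let
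\[
V(d)=2R_0d-d^2+\varepsilon d^{7/4}
\]
up to its first critical point $d_\varepsilon$, and let $V$ be constant afterwards. Note that $d_\varepsilon\to R_0$ as $\varepsilon\to0$.

Consider first $v=V(d)$ over a half-space, and put $y=\varepsilon d^{3/4}$. For $0<d\le d_\varepsilon$,
\[
r^2=R_0^2+\frac{7R_0-3d}4\,y+O(y^2).
\]
The matrix $\gamma D^2w\,\gamma$ has $n-1$ eigenvalues equal to $1$, and its last eigenvalue is
\[
\frac V{r^2}\Big(1+\frac{V''}2\Big)=\frac{21(2R_0-d)}{32R_0^2}\,y+O(y^2).
\]
Since $k=n-1$, we have $f_n=f$ at $(1,\dots,1,0)$. Hence
\[
\log G=\frac{14R_0-9d}{32R_0^2}\,y+O(y^2).
\]
For $d>d_\varepsilon$ we have $G=f(1,\dots,1)/\sqrt{V(d_\varepsilon)}$, which tends to $f(1,\dots,1)/R_0>1$ as $\varepsilon\to0$. We can therefore fix $\varepsilon$ so that $G\ge1+c\min\{d^{3/4},1\}$ for some $c>0$.

On the dilated domain put
\[
\underline v=V(d)+2d\,\chi(d)\,(R(s)-R_0),
\]
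where $\chi$ is a cutoff function equal to $1$ near $0$ and supported in $[0,R_0/2]$. By Lemma \ref{Lexp} and \eqref{defa}, both $G[\underline w]$ and its half-space counterpart tend to $1$ as $d\to0$. Near $d=0$ they are values of one smooth function of $d$, $y$ and the $O(1/\lambda)$ quantities listed above. So they differ by $O(\lambda^{-1}d^{3/4})$ for $d\le d_\varepsilon$, and they agree for $d>d_\varepsilon$. Similarly, $D^2\underline w$ differs by $O(1/\lambda)$ from its half-space counterpart, which is uniformly positive.

Thus for large $\lambda$, $\underline w$ belongs to $\cC$, is $C^1$ and piecewise smooth in $\Omega$, and satisfies $G[\underline w]>1$ on both sides of $\{d=d_\varepsilon\}$. It is therefore a viscosity subsolution. Since $\underline v/2d\to R$ at the boundary, Lemma \ref{Lsupp} gives $\underline w\ge\ell_\xi$, and Theorem \ref{Tex} applies.
\end{proof}

\end{document}
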